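\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\begin{center}
{\Large \bf A short proof of Kumar's descent theorem for torus quotients of flag varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\section{Introduction}

Fix a complex semisimple group $G$, connected and simply connected, with subgroups $T\subset P$, where $T$ is a maximal torus and $P$ is parabolic. An ample homogeneous line bundle $\cL_P(\lambda)$ on $Y=G/P$ defines a GIT quotient $Y(\lambda)//T$. Kumar [K, Theorems 3.9 and 3.10] determined when $\cL_P(\lambda)$ comes from a line bundle on this quotient. We give a short proof of both of his theorems.

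For each simple root $\alpha_i$, let $m_i$ be its coefficient in the highest root of its irreducible component. With $W$ the Weyl group, put
$$M:=\bigoplus_{i=1}^{\ell}\Z\, m_i\alpha_i,\qquad \Gamma:=\bigcap_{w\in W}wM .$$

\paragraph*{Theorem 3.4} {\it The following conditions are equivalent.
\begin{enumerate}
\item[\rm(1)] $\cL_P(\lambda)$ descends to $Y(\lambda)//T$.
\item[\rm(2)] $\lambda$ lies in the root lattice of every semisimple subalgebra of ${\rm Lie}\,G$ that contains ${\rm Lie}\,T$.
\item[\rm(3)] $\lambda\in\Gamma$.
\end{enumerate}}

Kumar's first theorem is the equivalence of (1) and (2). His second is the list below, which we read off from (3). Here $Q\subset\Lambda$ are the root and weight lattices, and the simple roots are numbered as in [B].

\paragraph*{Theorem 3.5} {\it For simple $G$, the bundle $\cL_P(\lambda)$ descends exactly when $\lambda$ belongs to the following lattice.}
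\begin{enumerate}
\item[a)] $A_\ell$, $\ell\geq1$: \ $Q$.
\item[b)] $B_\ell$, $\ell\geq3$: \ $2Q$.
\item[c)] $C_\ell$, $\ell\geq2$: \ $2\Z\alpha_1+\cdots+2\Z\alpha_{\ell-1}+\Z\alpha_\ell=2\Lambda$.
\item[d$_1$)] $D_4$: \ all $\sum c_i\alpha_i\in Q$ with $c_2$ and $c_1+c_3+c_4$ even.
\item[d$_2$)] $D_\ell$, $\ell\geq5$: \ all $\sum c_i\alpha_i\in Q$ with $c_1,\dots,c_{\ell-2}$ and $c_{\ell-1}+c_\ell$ even.
\item[e)] $G_2$: \ $6\Z\alpha_1+2\Z\alpha_2$.
\item[f)] $F_4$: \ $6\Z\alpha_1+6\Z\alpha_2+12\Z\alpha_3+12\Z\alpha_4$.
\item[g)] $E_6$: \ $6\Lambda$.
\item[h)] $E_7$: \ $12\Lambda$.
\item[i)] $E_8$: \ $60Q$.
\end{enumerate}

The only earlier proof that we know for all types is the one in [K]. It uses Kempf's descent lemma, the criterion for a nonzero zero weight space, and the component groups of isotropy groups. It then obtains the list by a long recursion through the Borel--de Siebenthal classification, in which $E_8$, for instance, requires the answers for $E_7$, $E_6$ and $D_8$.

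We need none of these steps. A convexity argument in the fundamental alcove shows that an element of $\Gamma$ in the rational span of some roots is in their integral span (Lemma 3.1). This lets us write down invariant local generators of $\cL_P(\lambda)$ as Laurent monomials. Since $\Gamma$ is defined directly from the highest root, each entry of the list then takes a few lines and is independent of the others. The ideas taken from earlier work are identified in Remark 3.6.

\section{Notation}

Choose a Borel subgroup $B$ with $T\subset B\subset P$, and let $\ft\subset\fg$ be the Lie algebras of $T\subset G$. We write $\triangle\supset\triangle^+$ for the roots and the positive roots, $\beta^\vee$ for the coroot of $\beta$, and $s_i$, $\omega_i$ for the simple reflections and the fundamental weights. The coroot lattice is $Q^\vee$, and $\ft_\R$ is its real span. For $R\subset\triangle$, the symbols $\Z R$ and $\Q R$ denote the integral and rational spans. A weight $\mu\in\Lambda$ gives a character $e^\mu$ of $T$, and this identifies $T$ with ${\rm Hom}(\Lambda,\C^*)$. We use the following standard facts.

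\paragraph*{The alcove.} Let $\triangle$ be irreducible. Then
$$A:=\{x\in\ft_\R:\ 0\leq\beta(x)\leq1\ \text{ for all }\beta\in\triangle^+\}$$
is the simplex with vertices $v_0=0,v_1,\dots,v_\ell$, where $\alpha_j(v_i)=\delta_{ij}/m_i$ for $i\geq1$. Every orbit of $W\ltimes Q^\vee$ in $\ft_\R$ meets $A$ [B, Ch.~VI, \S2]. Note that the elements of $M$ take integer values at all the $v_i$.

\paragraph*{The charts.} Choose representatives $\dot w\in N_G(T)$ for $w\in W$, and let $U^-$ be the unipotent radical of the Borel subgroup opposite to $B$. By the Bruhat decomposition, the $T$-stable open sets $Y_w:=\dot wU^-P/P$ cover $Y$. The exponential map identifies $Y_w$, $T$-equivariantly, with a direct sum of root spaces. Hence $\C[Y_w]$ is a polynomial ring in $T$-eigenfunctions whose weights are roots.

\paragraph*{The line bundle.} Put $\cL:=\cL_P(\lambda)=G\times_P\C_{-\lambda}$, which is always assumed ample. Its sections are the regular functions $f$ on $G$ with $f(gp)=e^\lambda(p)f(g)$ for $p\in P$, and $G$ acts on them by $(hf)(g)=f(h^{-1}g)$. Let $v^+$ be a highest weight vector in the irreducible module of highest weight $\lambda$, and let $\sigma(g)v^+$ be the component of $gv^+$ of weight $\lambda$. Then $\sigma$ is a section of weight $-\lambda$ and equals $1$ on $U^-$. Thus
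\begin{equation}\label{sec}
\sigma_w:=\dot w\sigma\in H^0(Y,\cL)\ \text{ has weight $-w\lambda$ and has no zero on $Y_w$.}
\end{equation}

\paragraph*{The quotient.} The semistable set $Y^{ss}$ consists of the points at which some $T$-invariant section of some $\cL^{\otimes n}$, $n\geq1$, is nonzero. The map $\pi:Y^{ss}\to Y(\lambda)//T$ is a good quotient [D, Theorem 8.1]. In particular, it is surjective and $T$-invariant; the regular functions on an open set $O$ are the invariant regular functions on $\pi^{-1}(O)$; and disjoint closed $T$-stable subsets of $Y^{ss}$ have disjoint closed images. We say that $\cL$ {\it descends} if $\cL|_{Y^{ss}}$ is $T$-equivariantly isomorphic to the pull-back of a line bundle under $\pi$.

\section{Proofs}

\begin{lemma}\label{alcove}
For every subset $R\subset\triangle$, we have $\Gamma\cap\Q R\subset\Z R$.
\end{lemma}

\begin{proof}
All three groups are direct sums over the irreducible components of $\triangle$, so we may take $\triangle$ irreducible. Suppose that $\mu\in\Gamma\cap\Q R$ is not in $\Z R$. Then some coordinate of $\mu$ in a $\Z$-basis of $\Z R$ is not an integer. Extending this coordinate to a linear form on $\ft_\R^*$, we obtain $x\in\ft_\R$ with
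$$\beta(x)\in\Z\ \text{ for all }\beta\in R,\qquad \mu(x)\notin\Z .$$
These properties persist if we add an element of $Q^\vee$ to $x$, apply an element of $W$ to the triple $(x,R,\mu)$, or change the signs of roots in $R$. We may therefore assume that $x\in A$ and $R\subset\triangle^+$.

Write $x=\sum_{i=0}^\ell t_iv_i$ as a convex combination, and choose $k$ with $t_k>0$. For $\beta\in R$, the integer $\beta(x)$ is a weighted average of the numbers $\beta(v_i)\in[0,1]$. It is an endpoint of $[0,1]$, and this forces $\beta(v_k)=\beta(x)$. Since $\mu\in\Q R$, it follows that $\mu(x)=\mu(v_k)$. This is an integer because $\mu\in M$, a contradiction.
\end{proof}

\begin{lemma}\label{reflect}
An element $\mu\in M$ belongs to $\Gamma$ if and only if
\begin{equation}\label{cong}
\mu(\beta^\vee)\in m_i\Z\quad\text{for all $i$ and all }\beta\in W\alpha_i .
\end{equation}
\end{lemma}

\begin{proof}
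If $\mu\in\Gamma$, then $(w\mu)(\alpha_i^\vee)\,\alpha_i=w\mu-s_iw\mu$ lies in $M$ for every $w$, which gives (\ref{cong}). Conversely, if $\mu\in M$ satisfies (\ref{cong}), then $s_i\mu=\mu-\mu(\alpha_i^\vee)\alpha_i$ again lies in $M$ and satisfies (\ref{cong}). As the $s_i$ generate $W$, we get $W\mu\subset M$.
\end{proof}

\begin{lemma}\label{glue}
Suppose that every $y\in Y^{ss}$ has a $T$-stable open neighborhood $V$ on which $\cL$ has a $T$-invariant section without zeros. Then $\cL$ descends.
\end{lemma}

\begin{proof}
Given a point $q$ of the quotient, choose an orbit $Ty$ of minimal dimension in $\pi^{-1}(q)$, and take $V$ for this $y$. The sets $Ty$ and $Y^{ss}\setminus V$ are disjoint, $T$-stable and closed in $Y^{ss}$. So the complement $O_q$ of $\pi(Y^{ss}\setminus V)$ is an open neighborhood of $q$, and $\pi^{-1}(O_q)\subset V$. Thus $\cL$ is trivialized over each $\pi^{-1}(O_q)$ by an invariant section. The ratios of these sections are invariant units, so they form a cocycle on the cover $\{O_q\}$. The resulting line bundle pulls back, equivariantly, to $\cL|_{Y^{ss}}$.
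\end{proof}

\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item[\rm(1)] $\cL_P(\lambda)$ descends to $Y(\lambda)//T$.
\item[\rm(2)] $\lambda\in\Z\triangle(\fs)$ for every semisimple subalgebra $\fs$ with $\ft\subset\fs\subset\fg$, where $\triangle(\fs)$ is the set of roots of $\fs$.
\item[\rm(3)] $\lambda\in\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $S\supset T$ be the connected subgroup with Lie algebra $\fs$, and let $W_S\subset W$ be its Weyl group. For $w\in W_S$, the irreducible variety $SP/P$ meets the open set $Y_w$, namely at $\dot wP$. Hence some point $y=gP$ with $g\in S$ lies in all these $Y_w$. By (\ref{sec}), the section $\prod_{w\in W_S}\sigma_w$ is nonzero at $y$. Its weight $-\sum_{w\in W_S}w\lambda$ is fixed by $W_S$, and so is zero, because the coroots of $\fs$ span $\ft$. Thus $y$ is semistable.

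Let $t\in T$ satisfy $e^\beta(t)=1$ for all $\beta\in\triangle(\fs)$. Then $t$ centralizes $S$, so $tg=gt$. Therefore $t$ fixes $y$ and acts on the fiber $\cL_y$ by $e^{-\lambda}(t)$. On a pull-back under $\pi$ this action is trivial. So $e^\lambda$ is trivial on ${\rm Hom}(\Lambda/\Z\triangle(\fs),\C^*)\subset T$, which means that $\lambda\in\Z\triangle(\fs)$.

\smallskip
$(2)\Rightarrow(3)$. Fix $w\in W$ and $i$. Let $Q_i\subset Q$ be the subgroup of elements whose $\alpha_i$-coefficient is divisible by $m_i$. It contains the $\alpha_j$ with $j\neq i$, as well as the highest root of the component of $\alpha_i$. Hence $\Phi:=\triangle\cap wQ_i$ is a closed symmetric set of roots that spans $\ft^*$. The subalgebra $\ft\oplus\bigoplus_{\beta\in\Phi}\fg_\beta$ is then reductive with zero center, that is, semisimple. By (2), $\lambda\in\Z\Phi\subset wQ_i$. Since $M=\bigcap_iQ_i$, we conclude that $\lambda\in\Gamma$.

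\smallskip
$(3)\Rightarrow(1)$. Let $y\in Y^{ss}$, and choose $w$ with $y\in Y_w$. Write $\C[Y_w]=\C[z_1,\dots,z_N]$, where $z_j$ has weight $\beta_j\in\triangle$, and put
$$J:=\{j:z_j(y)\neq0\},\qquad R:=\{\beta_j:j\in J\}.$$
Take an invariant section $\tau$ of some $\cL^{\otimes n}$, $n\geq1$, with $\tau(y)\neq0$. By (\ref{sec}), $\tau/\sigma_w^n$ is a polynomial in the $z_j$ of weight $nw\lambda$. One of its monomials is nonzero at $y$, and so involves only the $z_j$ with $j\in J$. This shows that $w\lambda\in\Q R$. Also $w\lambda\in\Gamma$, so Lemma \ref{alcove} gives $w\lambda=\sum_{j\in J}a_j\beta_j$ with $a_j\in\Z$. Now
$$\sigma_w\prod_{j\in J}z_j^{a_j}$$
is a $T$-invariant section of $\cL$ with neither zeros nor poles on the $T$-stable neighborhood $\{z_j\neq0\text{ for all }j\in J\}\subset Y_w$ of $y$. By Lemma \ref{glue}, $\cL$ descends.
\end{proof}

\begin{theorem}\label{list}
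For simple $G$, the bundle $\cL_P(\lambda)$ descends to $Y(\lambda)//T$ exactly when $\lambda$ belongs to the lattice given for its type in {\rm a)--i)} of the Introduction.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, we only have to compute $\Gamma$. The sequences $(m_1,\dots,m_\ell)$ are as follows; these and the other root data below are in [B, Planches I--IX].
$$
\begin{array}{lll}
A_\ell:(1,\dots,1) & D_\ell:(1,2,\dots,2,1,1) & E_6:(1,2,2,3,2,1)\\
B_\ell:(1,2,\dots,2) & G_2:(3,2) & E_7:(2,2,3,4,3,2,1)\\
C_\ell:(2,\dots,2,1) & F_4:(2,3,4,2) & E_8:(2,3,4,6,5,4,3,2)
\end{array}
$$
Write $\mu=\sum c_i\alpha_i$, so that $\mu\in M$ means $c_i\in m_i\Z$ for all $i$. Roots of equal length are $W$-conjugate. In types $A$, $D$, $E$, Lemma \ref{reflect} therefore reads
\begin{equation}\label{lcm}
\Gamma=M\cap m\Lambda,\qquad m:={\rm lcm}(m_1,\dots,m_\ell).
\end{equation}
This also holds for $B_\ell$ with $\ell\geq3$, where $\alpha_2$ is long, $\alpha_\ell$ is short, and $m_2=m_\ell=m=2$.

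\medskip\noindent
{\bf a) $A_\ell$.} Here $M=Q$ and $m=1$, so $\Gamma=Q$.

\medskip\noindent
{\bf b) $B_\ell$.} Clearly $2Q\subset M\cap2\Lambda$. If $\mu\in M\cap2\Lambda$, then $c_2,\dots,c_\ell$ and $\mu(\alpha_2^\vee)=2c_2-c_1-c_3$ are even. So $c_1$ is even too, and $\mu\in2Q$.

\medskip\noindent
{\bf c) $C_\ell$.} In the usual coordinates, $M$ is spanned by the $2(\varepsilon_i-\varepsilon_{i+1})$ and $2\varepsilon_\ell$. So $M=\bigoplus2\Z\varepsilon_i=2\Lambda$. This is $W$-stable, whence $\Gamma=M$.

\medskip\noindent
{\bf d) $D_\ell$.} Here $m=2$, and for $\mu\in M$ only $c_1,c_{\ell-1},c_\ell$ can be odd. Modulo $2$, $\mu(\alpha_i^\vee)$ is the sum of the $c_j$ over the neighbors $j$ of $i$ in the Dynkin diagram. Node $1$ is joined only to node $2$, and nodes $\ell-1,\ell$ only to node $\ell-2$. So the condition $\mu\in2\Lambda$ says that $c_1+c_3+c_4$ is even if $\ell=4$, and that $c_1$ and $c_{\ell-1}+c_\ell$ are even if $\ell\geq5$.

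\medskip\noindent
{\bf e) $G_2$.} Identify $\ft$ with $\ft^*$ by an invariant form. The lattice $6\Z\alpha_1+2\Z\alpha_2\subset M$ is then a multiple of $Q^\vee$, so it is $W$-stable and lies in $\Gamma$. Conversely, if $\mu\in\Gamma$, then $3\mid c_1$ and $2\mid c_2$, while $\mu(\alpha_2^\vee)=2c_2-c_1$ is even by (\ref{cong}). Hence $6\mid c_1$.

\medskip\noindent
{\bf f) $F_4$.} The lattice $6\Z\alpha_1+6\Z\alpha_2+12\Z\alpha_3+12\Z\alpha_4\subset M$ is again a multiple of $Q^\vee$, so it lies in $\Gamma$. Conversely, let $\mu\in\Gamma$. Since $\alpha_1,\alpha_2$ are long, (\ref{cong}) gives $\mu(\beta^\vee)\in6\Z$ for every long root $\beta$. These $\beta^\vee$ include
$$\alpha_1^\vee,\quad\alpha_2^\vee,\quad s_3\alpha_2^\vee=\alpha_2^\vee+\alpha_3^\vee,\quad s_4s_3\alpha_2^\vee=\alpha_2^\vee+\alpha_3^\vee+\alpha_4^\vee,$$
which span $Q^\vee$. So $\mu\in6\Lambda=6Q$. Since $m_3=4$, both $c_3$ and $\mu(\alpha_3^\vee)=2c_3-2c_2-c_4$ are divisible by $4$. Hence $12$ divides $c_3$ and $c_4$.

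\medskip\noindent
{\bf g), h), i) $E_6$, $E_7$, $E_8$.} Here $m=6,12,60$ respectively. By (\ref{lcm}), $\Gamma=m\Lambda$ as soon as $m\Lambda\subset M$. We have $mQ\subset M$, and $\Lambda$ equals $Q+\Z\omega_1$, $Q+\Z\omega_7$, $Q$ respectively. Finally, in the basis of simple roots,
$$6\omega_1=(8,6,10,12,8,4)\ \text{ for }E_6,\qquad 12\omega_7=(12,18,24,36,30,24,18)\ \text{ for }E_7,$$
and in both cases the $i$-th entry is divisible by $m_i$.
\end{proof}

\begin{remark}{\rm
The equivalence $(1)\Leftrightarrow(2)$ and Theorem \ref{list} are due to Kumar [K]. We have kept three ideas from his proof: attaching to a point the roots of its nonzero coordinates in a translated big cell, testing descent on the flag variety of $\fs$, and the reflection identity in Lemma \ref{reflect}, which he applies to other lattices in types $F_4$ and $E$.

Type $A$ was settled first by Howard [H], who proves the stronger statement that global invariant sections generate $\cL$ on $Y^{ss}$ and glues the descended bundle from them. The type $A$ case of Lemma \ref{alcove} is one of his ingredients. Points at which all extremal weight coordinates are nonzero, which we use for $S$ in $(1)\Rightarrow(2)$, are used for $G$ by Kumar and Prasad [KP, \S3] to produce stable points. Lemma \ref{glue} is the routine gluing step in the proof of Kempf's lemma [DN, Theorem 2.3].

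The link between the vertices of the alcove and subsystems of full rank is classical and goes back to Borel and de Siebenthal [BS]; see also Moci [M, Theorem 1]. It motivates the definition of $\Gamma$ and the proof of Lemma \ref{alcove}, although no result of these two papers is used.
}\end{remark}

\end{document}
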